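\documentclass[11pt]{amsart}
\usepackage{amssymb,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S^{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\aver}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Uniqueness for two photon absorption transport]{A Short Proof of Uniqueness for the Two Photon Absorption Transport Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Stefanov and Zhong that the \emph{albedo} operator of the two photon absorption transport equation determines both absorption coefficients and, in dimension $n\ge3$, the scattering kernel. The coefficients are only bounded and measurable. We light the medium inside a thin slab, which makes multiple scattering uniformly negligible. The two photon coefficient is obtained without knowing the scattering kernel, also when $n=2$.
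\end{abstract}
\maketitle

\section{Introduction}

This note concerns the recovery, from boundary measurements, of a scattering medium whose absorption grows with the local intensity of light. Such growth occurs when molecules absorb photons in pairs.

The medium occupies a bounded convex open set $\Omega\subset\bbR^n$, $n\ge2$, with $C^1$ boundary. We write $\Gamma_-$ and $\Gamma_+$ for the sets of $(x,\theta)\in\partial\Omega\times\bbS$ with $\theta$ pointing strictly into and strictly out of $\Omega$. The photon density $u$ solves
\begin{equation}\label{eq:rte}
\begin{aligned}
\theta\cdot\nabla_xu+(\sigma_a+\sigma_b|\aver u|)\,u&=Ku &&\text{in }\Omega\times\bbS,\\
u&=f&&\text{on }\Gamma_-,
\end{aligned}
\end{equation}
where $d\theta$ is the uniform probability measure on $\bbS$ and
\[
\aver u(x)=\int_{\bbS}u(x,\theta)\,d\theta,\qquad
Ku(x,\theta)=\int_{\bbS}k(x,\theta',\theta)u(x,\theta')\,d\theta'.
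\]
The data are given by the nonlinear \emph{albedo} operator $\cA:f\mapsto u|_{\Gamma_+}$.

The linear problem $\sigma_b=0$ was solved for $n\ge3$ by Choulli and Stefanov \cite{CS}. They split the Schwartz kernel of $\cA$ into ballistic, singly scattered and multiply scattered parts, and distinguish the parts by their singularities. Stability estimates based on this splitting are in \cite{BJ}. In the plane, small kernels are treated in \cite{SU}, and isotropic ones, through an averaging lemma, in \cite{LS}. For semilinear transport with internal data see \cite{RZ,LRZ,RZ2}, and for time-dependent equations see \cite{LUZ}.

Stefanov and Zhong \cite{SZ} proved that $\cA$ determines $\sigma_a(x)$, $\sigma_b(x)$ and $k(x,\theta',\theta)$ when $n\ge3$. The long step of their proof is the recovery of $k$. It passes to the linear regime and adapts the analysis of \cite{CS}: the kernel of double scattering is computed, shown to be integrable, and tested on sets of small measure, inside five nested limits.

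We prove the same theorem, under the same hypotheses, without that analysis. The idea is as follows. To observe single scattering along a line, it is enough to send in a flat sheet of light containing that line. When $n\ge3$ the sheet fits in a thin slab, and most directions leave a thin slab quickly. So the scattered light has a small angular average at \emph{every} point, and whatever scatters again is negligible in the supremum norm. This is Lemma~\ref{lem:slab}. The only other estimate we need comes from the contraction that solves the direct problem. Our sources are indicator functions or sums of two of them, each reconstruction formula has a single limit, and the only result we quote from inverse problems is the injectivity of the X-ray transform. The slab lemma also gives $\sigma_b$ without using $k$, hence for all $n\ge2$, whereas \cite{SZ} needs $k$ first.

Several ideas are borrowed. Reading the effective absorption from a probe added to a background source is the idea of \cite{SZ}. Sorting photons by their number of collisions, and using the fact that a once broken ray lies in a plane, come from \cite{CS}; the test functions of \cite{CS,SZ} concentrate near that plane. Sources that jump in the angular variable were used to find the attenuation in \cite{APK}. The closest precedent for our estimates is the work of Chung and Schotland \cite{ChS} on a linear problem with internal data and continuous $k$. They use indicators of spherical caps, bound the scattered light in the supremum norm, and suppress it further by spatial oscillation of the source. What we add is the slab estimate, as a replacement for the kernel analysis, and its use for $\sigma_b$.

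Section~\ref{sec:pre} contains the two lemmas, and Section~\ref{sec:main} the main theorem and its proof. Section~\ref{sec:moll}, which that proof does not use, shows that the lemmas also give the three limit formulas of \cite[Theorems 3.1--3.3]{SZ}. The separate treatment of $k=0$ in \cite[Section 4]{SZ} is an explicit integration of an ODE, and we do not revisit it.

\section{Preliminaries}\label{sec:pre}

A \emph{chord} is the intersection of $\Omega$ with an oriented line. Let $\tau_\pm(x,\theta)$ be the distance from $x$ to the end of its chord in the direction $\pm\theta$. The supremum of the chord lengths is $d=\operatorname{diam}\Omega$. We extend each source $f$ to $\Omega\times\bbS$ as a constant along every chord, and say that $f$ \emph{lights} the point $x\in\Omega$ if $f(x,\cdot)\not\equiv0$. For functions on $\Omega\times\bbS$ put
\[
\|u\|_*=\|\aver{|u|}\|_{L^\infty(\Omega)}\le\|u\|_\infty .
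\]
The following hypotheses are those of \cite[Definition 2.1]{SZ}.

\begin{definition}
Fix any $\mu,\nu\in(0,1)$. The coefficients $\sigma_a(x,\theta)$, $\sigma_b(x,\theta)$, $k(x,\theta',\theta)$ are \emph{admissible} if they are nonnegative, bounded and measurable, and $d\|k\|_\infty\le\mu$. A source $f$ is \emph{admissible} if $\|f\|_*<\infty$ and
\[
d\|\sigma_b\|_\infty\|f\|_*\le\nu(1-\mu)^2 .
\]
\end{definition}

The coefficients are always assumed admissible. Constants $C$ may depend on them and on $\Omega,\mu,\nu$, but not on the sources. For a bounded $a(x,\theta)\ge0$ set
\begin{align*}
E_a(x,\theta)&=\exp\Big(-\int_0^{\tau_-(x,\theta)}a(x-s\theta,\theta)\,ds\Big),\\
H_au(x,\theta)&=\int_0^{\tau_-(x,\theta)}\exp\Big(-\int_0^la(x-s\theta,\theta)\,ds\Big)Ku(x-l\theta,\theta)\,dl ,
\end{align*}
and write $E,H$ when $a=\sigma_a$. Integrated along chords, \eqref{eq:rte} reads
\begin{equation}\label{eq:int}
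u=E_af+H_au,\qquad a=\sigma_a+\sigma_b|\aver u| .
\end{equation}
As in the construction of \cite{SZ}, we seek solutions with $\|u\|_*<\infty$. All terms of \eqref{eq:int} are continuous up to the endpoints along almost every chord. This defines $\cA$, and shows that the pointwise estimates below hold a.e.\ on $\Gamma_+$ as well as a.e.\ in $\Omega\times\bbS$.

We have $|Ku|\le\|k\|_\infty\aver{|u|}$, and $e^{-t}$ is at most $1$ and $1$-Lipschitz for $t\ge0$. Therefore
\begin{align}
0<E_a&\le1, & \|H_au\|_\infty&\le\mu\|u\|_*,\label{eq:bd}\\
\|E_a-E_b\|_\infty&\le d\|a-b\|_\infty, & \|(H_a-H_b)u\|_\infty&\le\mu d\|a-b\|_\infty\|u\|_* .\label{eq:lip}
\end{align}

\begin{lemma}\label{lem:direct}
For each admissible $f$, equation \eqref{eq:int} has a unique solution $u_f$, and $\|u_f\|_*\le\|f\|_*/(1-\mu)$. Put $a_f=\sigma_a+\sigma_b|\aver{u_f}|$. If $g$ is also admissible, then pointwise
\begin{equation}\label{eq:diff}
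|u_f-u_g-E_{a_g}(f-g)|\le C(1+|f|)\,\|f-g\|_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_f(u)$ be the right side of \eqref{eq:int}, and let $R=\max(\|f\|_*,\|g\|_*)/(1-\mu)$. By \eqref{eq:bd}, $\|\Phi_f(u)\|_*\le\|f\|_*+\mu\|u\|_*$. So every solution obeys the stated bound, and $\Phi_f,\Phi_g$ preserve the ball $\|u\|_*\le R$. Take $u,v$ in this ball, with effective absorptions $a,b$. Then $\|a-b\|_\infty\le\|\sigma_b\|_\infty\|u-v\|_*$ and
\[
\Phi_f(u)-\Phi_g(v)-E_b(f-g)=(E_a-E_b)f+(H_a-H_b)u+H_b(u-v).
\]
By \eqref{eq:bd} and \eqref{eq:lip},
\begin{equation}\label{eq:pt}
|\Phi_f(u)-\Phi_g(v)-E_b(f-g)|\le\big(d\|\sigma_b\|_\infty(|f|+\mu R)+\mu\big)\|u-v\|_* .
\end{equation}
Average in $\theta$, using $\|f\|_*+\mu R\le R$ and $d\|\sigma_b\|_\infty R\le\nu(1-\mu)$:
\[
\|\Phi_f(u)-\Phi_g(v)\|_*\le\|f-g\|_*+q\|u-v\|_*,\qquad q=\nu(1-\mu)+\mu<1 .
\]
With $g=f$, this says that $\Phi_f$ is a contraction, which gives existence and uniqueness. With $u=u_f$ and $v=u_g$, it gives $\|u_f-u_g\|_*\le\|f-g\|_*/(1-q)$. Inserting this in \eqref{eq:pt} proves \eqref{eq:diff}.
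\end{proof}

A \emph{slab} of width $w$ is the region between two parallel hyperplanes at distance $w$. If its unit normal is $e$, a chord of direction $\theta$ meets it in length at most $\min(d,w/|\theta\cdot e|)$. The average
\[
\kappa(w)=\int_{\bbS}\min\Big(d,\frac{w}{|\theta\cdot e|}\Big)d\theta
\]
does not depend on $e$, and $\kappa(w)\to0$ as $w\to0$ by dominated convergence.

\begin{lemma}\label{lem:slab}
Suppose that the admissible source $f$ lights only points of a slab of width $w$. Then
\begin{equation}\label{eq:slab1}
\|u_f-E_{a_f}f\|_*\le C\kappa(w)\|f\|_* ,
\end{equation}
and on the chords where $f=0$,
\begin{equation}\label{eq:slab2}
|u_f-H(Ef)|\le C\big(\kappa(w)+\|f\|_*\big)\|f\|_* .
\end{equation}
\end{lemma}

\begin{proof}
Write $a=a_f$. The scattered light $v=u_f-E_af$ satisfies
\[
v=H_a(E_af)+H_av .
\]
Since $K(E_af)$ vanishes outside the slab,
\[
|H_a(E_af)(x,\theta)|\le\|k\|_\infty\|f\|_*\min(d,w/|\theta\cdot e|).
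\]
Averaging in $\theta$ gives $\|v\|_*\le\|k\|_\infty\|f\|_*\kappa(w)+\mu\|v\|_*$, which is \eqref{eq:slab1}. By \eqref{eq:bd}, it follows that $\|H_av\|_\infty\le C\kappa(w)\|f\|_*$. Also $\|a-\sigma_a\|_\infty\le C\|f\|_*$, so \eqref{eq:bd} and \eqref{eq:lip} give $\|H_a(E_af)-H(Ef)\|_\infty\le C\|f\|_*^2$. Since $u_f=v$ where $f=0$, this proves \eqref{eq:slab2}.
\end{proof}

\section{Main theorems}\label{sec:main}

\begin{theorem}\label{thm:main}
Let the coefficients be admissible, with $\sigma_a$ and $\sigma_b$ independent of $\theta$. Then $\cA$ determines $\sigma_a$ and $\sigma_b$ if $n\ge2$, and also $k$ if $n\ge3$. It suffices to know $\cA f$ for bounded $f\ge0$ with $\|f\|_*$ below any given positive number.
\end{theorem}

The three subsections below prove this by reconstructing the coefficients in turn. Theorems~\ref{thm:a} and~\ref{thm:k} allow $\sigma_a$ and $\sigma_b$ to depend on $\theta$. We write $|V|$ for the $d\theta$ measure of $V\subset\bbS$.

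\subsection{Reconstruction of $\sigma_a$}
We find the effective absorption $a_g$ of any small bounded source $g$, by adding to $g$ a probe $\one_V(\theta)$.

\begin{theorem}\label{thm:a}
Let $g$ be bounded, and let $g$ and $g+\one_V$ be admissible. Then for a.e.\ $(x,\theta)\in\Gamma_+$ with $\theta\in V$,
\[
|\cA(g+\one_V)-\cA g-E_{a_g}|\le C(1+\|g\|_\infty)\,|V| .
\]
\end{theorem}

\begin{proof}
Take $f=g+\one_V$ in \eqref{eq:diff} and note that $\|\one_V\|_*=|V|$.
\end{proof}

Cutting the sphere into finitely many sets $V$ of small measure, we obtain $E_{a_g}|_{\Gamma_+}$ with an arbitrarily small uniform error. Now $-\log E_{a_g}|_{\Gamma_+}$ is the X-ray transform of $a_g$. By the Fourier slice theorem \cite[Section II.1]{N}, an integrable function on $\bbR^n$, $n\ge2$, is determined by its integrals over almost all lines. So in the setting of Theorem~\ref{thm:main},
\begin{equation}\label{eq:known}
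\cA\text{ determines }a_g\text{ for every bounded $g\ge0$ with $\|g\|_*$ small.}
\end{equation}
In particular it determines $\sigma_a=a_0$.

\subsection{Reconstruction of $k$}
Let $0<\eps\le1$ and $\eta\in\bbS$. Let $L$ be a compact segment, possibly a point, in the $\eps$-neighborhood of $\overline\Omega$. We switch on the rays that have direction near $\eta$ and pass near $L$:
\[
V=\{\theta\in\bbS:|\theta-\eta|<\eps\},\qquad
f_{L,\eta,\eps}(y,\theta)=\begin{cases}1&\text{if }\theta\in V\text{ and }\dist(y+\bbR\theta,L)<\eps,\\0&\text{otherwise.}\end{cases}
\]
The norm of this source is at most $|V|$, so it is admissible for small $\eps$. It has two properties:
\begin{align}
&f_{L,\eta,\eps}(y,\cdot)=\one_V\quad\text{if }\dist(y,L)<\eps,\label{eq:on}\\
&f_{L,\eta,\eps}\text{ lights only points within $(d+3)\eps$ of }L+\bbR\eta .\label{eq:off}
\end{align}
The first is clear. For the second, if $|y-t\theta-z|<\eps$ with $y\in\Omega$, $z\in L$ and $\theta\in V$, then $|t|\le d+2$, so $|y-t\eta-z|\le(d+3)\eps$.

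Define
\[
F(y,\theta',\theta)=\exp\Big(-\int_0^{\tau_+(y,\theta)}\sigma_a(y+s\theta,\theta)\,ds\Big)\,k(y,\theta',\theta)\,E(y,\theta').
\]
If $\ell$ is the chord ending at $(x,\theta)\in\Gamma_+$, the definition of $H$ says that
\begin{equation}\label{eq:single}
H(Ef)(x,\theta)=\int_\ell\int_{\bbS}F(y,\theta'',\theta)f(y,\theta'')\,d\theta''\,dl(y).
\end{equation}

\begin{theorem}\label{thm:k}
Let $n\ge3$. For a.e.\ $(x,\theta,\theta')\in\Gamma_+\times\bbS$ the following holds for every compact segment $L$ of the chord $\ell$ ending at $(x,\theta)$. Choose segments $L_j$ with rational endpoints, and rational points $\eta_j\in\bbS$, at distance less than $1/j$ from the endpoints of $L$ and from $\theta'$, respectively. Let $f_j=f_{L_j,\eta_j,1/j}$, and let $V_j$ be its cap of directions. Then
\[
\lim_{j\to\infty}\frac{\cA f_j(x,\theta)}{|V_j|}=\int_LF(y,\theta',\theta)\,dl(y).
\]
\end{theorem}

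One may think of $L_j=L$ and $\eta_j=\theta'$. Rational data are used only because each $\cA f$ is defined up to a null set.

\begin{proof}
The set $L_j+\bbR\eta_j$ has dimension at most two, so it lies in a hyperplane because $n\ge3$. By \eqref{eq:off}, Lemma~\ref{lem:slab} applies to $f_j$ with $w=2(d+3)/j$. Only countably many sources occur in the theorem, so we may discard one null set of $(x,\theta)$ for all of them. We may also assume that $\theta'\ne\pm\theta$ and, by Fubini's theorem, that $\theta'$ is a Lebesgue point of $F(y,\cdot,\theta)$ for a.e.\ $y\in\ell$.

For large $j$ we have $\theta\notin V_j$, so $f_j=0$ on the chord $\ell$. By \eqref{eq:slab2} and \eqref{eq:single},
\[
\frac{\cA f_j(x,\theta)}{|V_j|}=\int_\ell\Big(\frac1{|V_j|}\int_{V_j}F(y,\theta'',\theta)f_j(y,\theta'')\,d\theta''\Big)dl(y)+o(1).
\]
The inner average is bounded by $\|k\|_\infty$. For a.e.\ $y\in L$ it tends to $F(y,\theta',\theta)$, by \eqref{eq:on} and because the shrinking caps $V_j$ contain $\theta'$. If $y\in\ell\setminus L$, then
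\[
\dist(y,L_j+\bbR\eta_j)\to\dist(y,L+\bbR\theta')>0,
\]
so by \eqref{eq:off} the average is zero for large $j$. Dominated convergence finishes the proof.
\end{proof}

Differentiating with respect to an endpoint of $L$ gives $F$ almost everywhere. The two exponential factors in $F$ are positive and are known from $\sigma_a$, so we obtain $k$.

\subsection{Reconstruction of $\sigma_b$}
Here we take $L$ to be a point. The source is then a thin beam, which fits in a thin slab for every $n\ge2$.

\begin{theorem}\label{thm:b}
Let $\sigma_a,\sigma_b$ be independent of $\theta$. Let $p\in\Omega$ and $f=f_{\{p\},\eta,\eps}$, with $\eps$ small. Then for a.e.\ $y\in\Omega$ with $|y-p|<\eps$,
\[
\Big|\frac{a_f(y)-\sigma_a(y)}{\aver{E_{a_f}f}(y)}-\sigma_b(y)\Big|\le C\kappa\big(2(d+3)\eps\big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:off} and \eqref{eq:slab1}, $|\aver{u_f}|$ differs from $\aver{E_{a_f}f}$ by at most $C\kappa(2(d+3)\eps)|V|$. By \eqref{eq:on} and $\|a_f\|_\infty\le C$, we have $\aver{E_{a_f}f}(y)\ge|V|/C$. Now divide the identity $a_f-\sigma_a=\sigma_b|\aver{u_f}|$ by $\aver{E_{a_f}f}(y)$.
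\end{proof}

The quotient in Theorem~\ref{thm:b} involves only $f$, $a_f$ and $\sigma_a$, so it is known by \eqref{eq:known}. Covering $\Omega$ by balls of radius $\eps$ and letting $\eps\to0$ determines $\sigma_b$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Mollified sources}\label{sec:moll}

The results of \cite{SZ} are stated as limit formulas for smooth sources. We deduce them from the same two lemmas, allowing $\sigma_a$ and $\sigma_b$ to depend on $\theta$.

Let $h$ be smooth and supported in the unit ball of $\bbR^n$, with $0\le h\le1$ and $h=1$ near $0$. Given $\theta'$, put $h_\gamma(\theta)=h((\theta-\theta')/\gamma)$. Let $\rho_\eps(\theta)$ and $b_{\eps'}(z,x')$ be the approximate identities on $\bbS$ and on $\partial\Omega$ obtained from $h_\eps(\theta)$ and $h((z-x')/\eps')$, each normalized so that its mass tends to one.\footnote{In \cite{SZ} one normalizing constant is used for both. This affects only an explicit factor in \eqref{eq:SZ2}.}

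For $\theta\ne\pm\theta'$, let $\pi$ be the orthogonal projection onto $\operatorname{span}(\theta,\theta')$, and let $\theta'_\perp$ be a unit vector in this plane orthogonal to $\theta'$. With $\varphi\in C_0^\infty(-1,1)$, $0\le\varphi\le1$, $\int\varphi=1$, the test function of \cite{SZ} is
\[
\phi(y)=\frac1{\gamma_1}\varphi\Big(\frac{y\cdot\theta'_\perp}{\gamma_1\,\theta\cdot\theta'_\perp}\Big)h\Big(\frac{y-\pi y}{\gamma_2}\Big).
\]
It is invariant under translation along $\theta'$, and $\phi(t\theta)=\gamma_1^{-1}\varphi(t/\gamma_1)$.

Below, all parameters tend to $0$. An iterated limit means that the iterated upper limit of the error is zero; this is also the sense in which \cite{SZ} establishes these formulas.

\begin{corollary}
Let $c>0$ be a constant, and assume that the sources below are admissible. For a.e.\ $(x,\theta')$ in $\Omega\times\bbS$ or in $\Gamma_+$,
\begin{align}
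\lim_\gamma\lim_{\eps,\delta}\ \delta^{-1}\aver{h_\gamma u_{\delta\rho_\eps}}(x)&=E(x,\theta'),\label{eq:SZ1}\\
\lim_\delta\lim_\gamma\lim_\eps\ \delta^{-1}\aver{h_\gamma u_{c+\delta\rho_\eps}}(x)&=E_{a_c}(x,\theta').\label{eq:SZ3}
\end{align}
If $n\ge3$ and $x_+=x+\tau_+(x,\theta)\theta$, then
\begin{multline}\label{eq:SZ2}
\lim_{\gamma_1}\lim_{\gamma_2}\lim_{\eps'}\lim_\eps\lim_\delta\ \frac1\delta\int_{\partial\Omega}\cA\big(\delta\,b_{\eps'}(\cdot,x')\rho_\eps\big)(x_+,\theta)\,\phi(x'-x)\,dS(x')\\
=F(x,\theta',\theta),
\end{multline}
both a.e.\ and in $L^1_{\rm loc}$ on $\{(x,\theta',\theta):x\in\Omega,\ \theta\ne\pm\theta'\}$.
\end{corollary}

\begin{proof}
Fix Borel representatives of the coefficients that obey their bounds everywhere. For bounded Borel sources, Section~\ref{sec:pre} then holds at every point, with suprema in place of essential suprema. Constants may now depend on $h$ and $c$.

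Let $c\ge0$ and $\delta\le1$. Apply \eqref{eq:diff} with $f=c+\delta\rho_\eps$ and $g=c$, multiply by $h_\gamma/\delta$, and average. Since $|u_c|\le c/(1-\mu)$,
\[
\big|\delta^{-1}\aver{h_\gamma u_{c+\delta\rho_\eps}}-\aver{h_\gamma\rho_\eps E_{a_c}}\big|\le C\big((1+c/\delta)\gamma^{n-1}+\delta\big).
\]
As $\eps\to0$, the second average tends to $E_{a_c}(x,\theta')$ at Lebesgue points. This gives \eqref{eq:SZ1} when $c=0$, and \eqref{eq:SZ3} when $c>0$.

For bounded $g$, \eqref{eq:lip} gives $u_{\delta g}=\delta Eg+Hu_{\delta g}+O(\delta^2)$ in the supremum norm. So $u_{\delta g}/\delta$ tends to $Ug=(I-H)^{-1}(Eg)$, uniformly for $g$ in bounded sets. As $U$ is linear, the $\delta$-limit in \eqref{eq:SZ2} equals $U(\psi\rho_\eps)(x_+,\theta)$, where
\[
\psi(z)=\int_{\partial\Omega}b_{\eps'}(z,x')\phi(x'-x)\,dS(x').
\]
The source $\psi\rho_\eps$ has norm at most $C/\gamma_1$, and it lights only points within $r=\gamma_2+\eps'+d\eps$ of the plane $x+\operatorname{span}(\theta,\theta')$. For $\eps<|\theta-\theta'|$, Lemma~\ref{lem:slab} applied to $\delta\psi\rho_\eps$, with $\delta\to0$, gives
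\[
|U(\psi\rho_\eps)-H(E\psi\rho_\eps)|(x_+,\theta)\le C\kappa(2r)/\gamma_1 .
\]
This error disappears before $\gamma_1\to0$.

It remains to take limits in \eqref{eq:single}. The function $\psi$ is continuous and tends to $\phi(\cdot-x)$ as $\eps'\to0$, and the entry point of the chord through $(y,\theta'')$ is continuous in $\theta''$. So for a.e.\ $(x,\theta',\theta)$, as $\eps\to0$ and then $\eps'\to0$, the term $H(E\psi\rho_\eps)(x_+,\theta)$ tends to
\[
\int_{x+t\theta\in\Omega}F(x+t\theta,\theta',\theta)\,\gamma_1^{-1}\varphi(t/\gamma_1)\,dt .
\]
This does not depend on $\gamma_2$, and it tends to $F(x,\theta',\theta)$ a.e.\ as $\gamma_1\to0$. At each stage the quantities are bounded uniformly in $(x,\theta',\theta)$, so the convergence also holds in $L^1_{\rm loc}$.
\end{proof}

Finally, the formula for $\sigma_b$ in \cite{SZ} follows as well. When $k$ and $a_c$ are known, so is $u_c=\sum_{j\ge0}H_{a_c}^j(cE_{a_c})>0$, and $\sigma_b=(a_c-\sigma_a)/\aver{u_c}$.

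\end{document}
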